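\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\HP}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Card}{\operatorname{Card}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Curv}{\operatorname{Curv}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\head}[1]{\par\bigskip\noindent{\it #1}\par\nopagebreak\smallskip\noindent\ignorespaces}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{Main}{Theorem 1}

\begin{document}
\title{A short proof that the Thurston spine has small codimension}
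\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cP_g$ be the Thurston spine, the set of marked hyperbolic surfaces of genus $g$ which are filled by their systoles. Mathieu proved that $\codim\cP_g$ is $o(g/\sqrt{\ln g})$ along a sequence of genera. We give a short and self-contained proof, in the stronger form $\codim\cP_g<32\,g/\ln g$. The main step, the linear independence of certain length differentials, is reduced to a comparison of two sums of three squares.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

\head{0.1 General introduction}
For $g\geq2$, let $\cT_g$ be the Teichm\"uller space of closed oriented surfaces of genus $g$, a manifold of dimension $6g-6$. The {\it systoles} of a hyperbolic surface are its shortest closed geodesics, and a family of closed geodesics {\it fills} if its complement is a union of discs. Thurston \cite{T} proposed the set $\cP_g\subset\cT_g$ of surfaces filled by their systoles as a spine for the mapping class group. By Harer's computation of the virtual cohomological dimension \cite{H}, a spine has codimension at most $2g-1$.

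The codimension of $\cP_g$ can be much smaller. Fortier Bourque \cite{FB20} found surfaces filled by $o(g)$ systoles and conjectured that $\liminf\codim\cP_g/g=0$. He later showed that this lower limit is at most $1$ \cite{FB23}. The conjecture was settled by Mathieu \cite{M23}, with an explicit bound, using surfaces that he had built with Irmer \cite{IM}. Our purpose is to give a short proof of that result, which is the comparison of the two outer terms below.

\begin{thm}\label{main}
For all $g$ in some infinite set $A$ of integers $\geq16$, we have
$$\codim\cP_g<32\,\frac{g}{\ln g}<\frac{38}{\sqrt{\ln\ln\ln g}}\,\frac{g}{\sqrt{\ln g}}.$$
\end{thm}

The order $g/\ln g$ is not claimed as new. Mathieu \cite{M26} has recently replaced the surfaces of \cite{IM} by congruence surfaces with $O(g/\ln g)$ systoles, which is the least possible order for a filling set \cite{APP}. Together with \cite{M23}, this gives a bound of the same order for the codimension. However, the passage from the number of systoles to the codimension still rests on the long analysis of \cite{M23}.

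\head{0.2 The idea of the proof and the plan of the paper}
Suppose that the $m$ systoles of a surface cut it into regular right-angled hexagons. Nearby, $\cP_g$ contains the locus where these $m$ curves have the same length. This locus is defined by $m-1$ equations, but in the real setting this does not bound its codimension, and the differentials of the equations need not be independent.

Following Sanki \cite{S}, and as in \cite{FB20,M23}, we replace the right angles alternately by $\epsilon$ and $\pi-\epsilon$. The resulting surfaces form a path $\sigma$ in $\cT_g$, defined for any two-coloured hexagonal tessellation $\tau$ (see Subsection 3.1). Write $L(C)$ for the length function of a curve $C$.

\begin{thm}\label{indep}
For every two-coloured hexagonal tessellation $\tau$ and every $\epsilon\neq\pi/2$, the differentials $\d L(C)$ of the curves $C$ of $\tau$ are linearly independent at $\sigma(\epsilon)$.
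\end{thm}

In \cite{M23} this is proved outside an unspecified finite set of angles, and under three further axioms on $\tau$. That proof constructs dual curves in pairs of pants, estimates their intersection angles as $\epsilon\to0$, and concludes with Wolpert's formula and analytic continuation.

Our argument works at a fixed angle and uses none of these tools. By Lagrange multipliers, a linear relation between the $\d L(C)$ produces a function $\phi$ on the surface which is linear on each tile, in the hyperboloid model. On a tile where $\phi\neq0$, the sum of $\phi^2$ over the acute corners exceeds the sum over the obtuse corners, because the acute corners are farther from the centre. But every vertex is twice an acute corner and twice an obtuse corner. Hence $\phi=0$.

The passage from a relation to a piecewise linear function is a form of the classical Maxwell--Cremona correspondence; see \cite{I,FS} for hyperbolic versions. The new ingredient is the comparison of the sums of squares.

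Section 1 fixes the notation, Section 2 contains this comparison, and Section 3 proves Theorem \ref{indep}. Section 4 constructs the surfaces and proves Theorem \ref{main}. These surfaces, and the idea of choosing their level by Pell's equation, are those of \cite{M26}. We rederive what we need about them in coordinates which keep the verification short. Besides textbook hyperbolic geometry, the proof uses only the two standard facts (F1) and (F2) recalled below.

\section{Background and definitions}

\head{1.1 The hyperboloid model}
Let $E=\R\times\C$. For $x=(t,z)$ and $x'=(t',z')$ in $E$, set
$$\langle x,x'\rangle=\re(z\bar z')-tt',\qquad Q(x)=\langle x,x\rangle .$$
The hyperbolic plane is $\HP=\{x\in E\mid Q(x)=-1,\ t>0\}$. Its lines are the sets $n^\perp=\{x\in\HP\mid\langle x,n\rangle=0\}$, where $n$ is a {\it unit vector}, that is, $Q(n)=1$.

We identify $x=(t,z)$ with the matrix
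$\left(\begin{smallmatrix} it&z\\ \bar z&-it\end{smallmatrix}\right)$,
and real numbers with scalar matrices. Then
\begin{equation}\label{product}
xx'=\langle x,x'\rangle+x\wedge x',\quad\text{where}\quad
x\wedge x'=\bigl(\im(z\bar z'),\ i(tz'-t'z)\bigr)\in E.
\end{equation}
The group
$$G=\mathrm{SU}(1,1)=\{a+x\mid a\in\R,\ x\in E,\ a^2-Q(x)=1\}$$
has Lie algebra $E$, and the inverse of $a+x$ is $a-x$. It acts on $E$ by $\gamma\cdot x=\gamma x\gamma^{-1}$, and this identifies $G/\{\pm1\}$ with the group of direct isometries of $\HP$.

The element $a+x$ is elliptic if $|a|<1$ and hyperbolic if $|a|>1$. In the second case it is, up to sign, of the form
\begin{equation}\label{translation}
\gamma=\cosh(\ell/2)+\sinh(\ell/2)\,n,\qquad \ell>0,\quad Q(n)=1,
\end{equation}
and it is a translation of length $\ell$ along $n^\perp$. The direction of this translation orients $n^\perp$. In this way unit vectors correspond $G$-equivariantly to oriented lines.

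\head{1.2 Length functions}
Let $S=\HP/\Pi$ be a point of $\cT_g$, where $\Pi\subset G/\{\pm1\}$. A closed geodesic $C$ of $S$ defines a smooth function $L(C)$ on $\cT_g$, the length of the geodesic in the same free homotopy class. A {\it cocycle} is a map $u:\Pi\to E$ such that $u(\gamma\gamma')=u(\gamma)+\gamma\cdot u(\gamma')$. The following fact is due to Weil \cite{W60,W64}; see also \cite[\S1]{Go}.

\medskip\noindent
(F1) {\it Every cocycle is of the form $u(\gamma)=\frac{\d}{\d s}\big|_{s=0}\,\rho_s(\gamma)\gamma^{-1}$ for a smooth path $\rho_s$ of discrete faithful representations of $\Pi$ starting at the inclusion. It therefore defines a tangent vector to $\cT_g$ at $S$.}

\medskip
Let $C$ correspond to $\gamma\in\Pi$, written as in \eqref{translation}. Half the trace of $\rho_s(\gamma)$ is $\cosh(L(C)/2)$. Its derivative at $s=0$ is half the trace of $u(\gamma)\gamma$, which is $\sinh(\ell/2)\langle u(\gamma),n\rangle$ by \eqref{product}. Hence
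\begin{equation}\label{dL}
\d L(C)(u)=2\,\langle u(\gamma),n\rangle .
\end{equation}

\head{1.3 The spine}
The set $\cP_g$ is semi-analytic, so it has a dimension. We only use that $\codim\cP_g\leq c$ as soon as $\cP_g$ contains a nonempty submanifold of $\cT_g$ of codimension $c$. Recall also that whether a family of curves fills does not depend on the hyperbolic metric.

The second standard fact follows from the discreteness of the length spectrum and from Wolpert's lemma, by which a $K$-quasiconformal map changes lengths by a factor at most $K$ \cite[Chapter 12]{FM}.

\medskip\noindent
(F2) {\it Every $S\in\cT_g$ has an open neighbourhood in which every systole of every surface is homotopic to a systole of $S$.}

\section{An inequality in the hexagon $H(\epsilon)$}

\head{2.1 The hexagon}
Let $0<\epsilon<\pi$. Take a hyperbolic triangle with angles $\pi/3$, $\epsilon/2$ and $(\pi-\epsilon)/2$, and let $O$ be the vertex of angle $\pi/3$. Successive reflections in the sides through $O$ produce six triangles. They form an equilateral hexagon $H(\epsilon)$, whose angles are alternately $\epsilon$ and $\pi-\epsilon$. In particular $H(\pi/2)$ is the regular right-angled hexagon.

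If $\epsilon\neq\pi/2$, there are three acute and three obtuse corners, and each triple is an orbit of the rotation of order three around $O$. In a triangle the larger side faces the larger angle. So the acute corners are strictly farther from $O$ than the obtuse ones.

\head{2.2 Two sums of squares}
We now view the corners as vectors of $E$.

\begin{lemma}\label{squares}
Let $\epsilon\neq\pi/2$ and let $f\subset\HP$ be isometric to $H(\epsilon)$. For every nonzero $X\in E$, the corners $v$ of $f$ satisfy
$$\sum_{v\ \mathrm{acute}}\langle X,v\rangle^2>\sum_{v\ \mathrm{obtuse}}\langle X,v\rangle^2 .$$
\end{lemma}

\begin{proof}
Move the centre of $f$ to $(1,0)$ and write $X=(t,z)$. A triple of corners at distance $r$ from the centre has the form $v_j=(\cosh r,\ e^{i(\alpha+2\pi j/3)}\sinh r)$, $j=0,1,2$. Thus, for some angle $\beta$,
$$\langle X,v_j\rangle=-t\cosh r+|z|\sinh r\,\cos(\beta+2\pi j/3).$$
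The three cosines have sum $0$, and their squares have sum $3/2$. Therefore
$$\sum_j\langle X,v_j\rangle^2=3t^2\cosh^2r+\tfrac32|z|^2\sinh^2r ,$$
which is a strictly increasing function of $r>0$.
\end{proof}

\section{Sanki paths and piecewise linear functions}

\head{3.1 Tessellations and their Sanki paths}
A {\it two-coloured hexagonal tessellation} $\tau$ is a cell decomposition of a closed oriented surface of genus $g\geq 2$ with hexagonal tiles and vertices of valence four, whose edges are alternately red and blue around each tile. The edges of each colour form disjoint simple cycles. These cycles are the {\it curves} of $\tau$, and $\Curv(\tau)$ is the set of all of them. This set fills.

Replace each tile by a copy of $H(\epsilon)$, with the angle $\epsilon$ at the corners where a red side is followed by a blue side in the anticlockwise order. The angles around each vertex are then $\epsilon,\pi-\epsilon,\epsilon,\pi-\epsilon$. So we obtain a marked hyperbolic surface $\sigma(\epsilon)\in\cT_g$, on which the curves of $\tau$ are geodesics and all edges have the same length. The gluing pattern is fixed and the tile varies continuously, so the {\it Sanki path} $\sigma:\,]0,\pi[\,\to\cT_g$ is continuous.

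\head{3.2 Linear relations between the differentials}
Write $\sigma(\epsilon)=\HP/\Pi$ and lift the tessellation to $\HP$. The group $\Pi$ permutes freely its vertices, its edges and its tiles. For an oriented edge $e$ of $\HP$, let $\bar e$ be the opposite edge, and let $n_e$ be the unit vector of the oriented line containing $e$.

\begin{lemma}\label{lagrange}
Assume that $\sum_{C\in\Curv(\tau)}a_C\,\d L(C)=0$ at $\sigma(\epsilon)$. Then there are vectors $X_f\in E$, indexed by the tiles $f$ of $\HP$, such that
\begin{enumerate}
\item $X_{\gamma f}=\gamma\cdot X_f$ for all $\gamma\in\Pi$, and
\item $X_f-X_{f'}=a_C\,n_e$ whenever $e$ is an oriented edge above the curve $C$, with $f$ on its left and $f'$ on its right.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose one oriented lift of each edge of $\tau$ and one lift of each tile. Sums over $e$ or over $f$ run over these lifts. Set $a_e=a_C$ when $e$ lies above $C$.

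Let $Y$ be the space of maps $y$ from the oriented edges of $\HP$ to $E$ such that $y(\bar e)=-y(e)$ and $y(\gamma e)=\gamma\cdot y(e)$ for $\gamma\in\Pi$. Such a map is determined by its values on the chosen lifts, and these values are arbitrary. Let $y(\partial f)$ be the sum of $y$ along the anticlockwise boundary of $f$. Define a linear form on $Y$ by
$$\lambda(y)=\sum_e a_e\,\langle y(e),n_e\rangle .$$
Its terms do not depend on the choice of the lifts or of their orientations.

We claim that $\lambda(y)=0$ if $y(\partial f)=0$ for all $f$. Indeed, since $\HP$ is simply connected, there is then an $E$-valued function $h$ on the vertices with $y(e)=h(v')-h(v)$ for each edge $e$ from $v$ to $v'$. By equivariance of $y$, the vector
$$u(\gamma)=h(\gamma v)-\gamma\cdot h(v)$$
does not depend on $v$, and it follows that $u$ is a cocycle. Let $\gamma$ be a translation corresponding to a curve $C$ of $\tau$, let $n$ be its unit vector, and take $v$ on its axis. The segment from $v$ to $\gamma v$ contains one lift of each edge of $C$. Since $\gamma\cdot n=n$, formula \eqref{dL} gives
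$$\tfrac12\,\d L(C)(u)=\langle h(\gamma v)-h(v),n\rangle=\sum_{e\text{ above }C}\langle y(e),n_e\rangle .$$
Hence $2\lambda(y)=\sum a_C\,\d L(C)(u)=0$, as claimed.

Consequently $\lambda$ factors through the linear map $y\mapsto(y(\partial f))_f$. So there are vectors $X_f\in E$, one for each chosen tile, such that
$$\lambda(y)=\sum_f\langle X_f,y(\partial f)\rangle\qquad\text{for all }y\in Y.$$
Extend $f\mapsto X_f$ to all tiles by assertion (1). Each edge occurs with a plus sign in the boundary of the tile on its left, and with a minus sign in that of the tile on its right. Comparing the coefficients of $y(e)$ on both sides gives assertion (2).
\end{proof}

\head{3.3 Proof of Theorem \ref{indep}}
Let $\epsilon\neq\pi/2$, assume that $\sum a_C\,\d L(C)=0$ at $\sigma(\epsilon)$, and let the $X_f$ be given by Lemma \ref{lagrange}. For a vertex $v$ of a tile $f$ of $\HP$, set
$$\phi(v)=\langle X_f,v\rangle .$$
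This does not depend on $f$. Indeed, two consecutive tiles around $v$ share an edge $e$ through $v$, their vectors differ by a multiple of $n_e$, and $\langle n_e,v\rangle=0$. By equivariance, $\phi$ descends to the vertices of $\tau$.

Each vertex of $\tau$ carries two acute and two obtuse corners. Summing over the tiles of $\tau$, we get
$$\sum_f\Bigl(\ \sum_{v\text{ acute in }f}\phi(v)^2-\sum_{v\text{ obtuse in }f}\phi(v)^2\Bigr)=0 .$$
By Lemma \ref{squares}, the term of $f$ is positive unless $X_f=0$, in which case it is zero. Hence all the $X_f$ vanish, and so do all the $a_C$ by Lemma \ref{lagrange}(2). \qed

\head{3.4 A corollary on the local structure of $\cP_g$}
The deduction below is the same as in \cite{M23}.

\begin{cor}\label{local}
Assume that all curves of $\tau$ have the same number of edges, and that they are the systoles of $\sigma(\pi/2)$. Then $\codim\cP_g\leq\Card\cC-1$ for every filling subset $\cC\subset\Curv(\tau)$.
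\end{cor}

\begin{proof}
Let $U$ be the neighbourhood of $\sigma(\pi/2)$ given by (F2), and choose $\epsilon\neq\pi/2$ with $\sigma(\epsilon)\in U$. The functions $L(C)$, $C\in\Curv(\tau)$, take the same value at $\sigma(\epsilon)$. By Theorem \ref{indep}, they are part of a coordinate system on a neighbourhood $V\subset U$ of that point.

Consider the points of $V$ where the curves of $\cC$ have a common length, smaller than the lengths of the other curves of $\tau$. They form a nonempty submanifold of codimension $\Card\cC-1$. At each of these points the set of systoles is $\cC$, by the choice of $U$. So this submanifold lies in $\cP_g$.
\end{proof}

\section{Congruence surfaces and the codimension of $\cP_g$}

\head{4.1 The right-angled hexagon and its lattice}
Let $\omega=e^{i\pi/3}$, and set
$$\Lambda=\{(t,\sqrt2\,\zeta)\mid t\in\Z,\ \zeta\in\Z[\omega]\}\subset E,\qquad
n_j=(1,\sqrt2\,\omega^j)\quad(j\in\Z/6\Z).$$
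The form $\langle\ ,\ \rangle$ takes integer values on $\Lambda$, and
$$Q(n_j)=1,\qquad\langle n_j,n_{j+1}\rangle=0,\qquad\langle n_{j-1},n_{j+1}\rangle=-2 .$$
Let $H=\{x\in\HP\mid\langle x,n_j\rangle\leq0\text{ for all }j\}$. In the Klein model $(t,z)\mapsto z/t$, this is a regular Euclidean hexagon centred at $0$, of inradius $1/\sqrt2$ and circumradius $\sqrt{2/3}<1$. So $H$ is a regular right-angled hexagon, and its side length $L_0$ satisfies $\cosh L_0=2$ and $\sinh L_0=\sqrt3$.

Let $W$ be the group generated by the reflections $s_j(x)=x-2\langle x,n_j\rangle n_j$. It preserves $\Lambda$. By Poincar\'e's polygon theorem, the hexagons $wH$ tessellate $\HP$ and are permuted simply transitively by $W$. Their edges make up the lines $w(n_j^\perp)$, which we call {\it walls}. Colour the $W$-images of the $j$-th side of $H$ red if $j$ is even, and blue if $j$ is odd.

\begin{lemma}\label{walls}
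If $x\in\Lambda$ and $Q(x)=1$, then $x^\perp$ is a wall.
\end{lemma}

\begin{proof}
Applying an element of $W$, we may assume that $x^\perp$ meets $H$. Write $x=(t,z)$ with $z=\sqrt2\,\zeta$, so that $|z|^2=2|\zeta|^2=1+t^2$. In particular $t$ is odd. In the Klein model, $x^\perp$ lies at Euclidean distance $|t|/|z|$ from $0$. Thus $t^2\leq\frac23(1+t^2)$, that is, $t^2\leq2$. Hence $t=\pm1$ and $|\zeta|=1$, so $x=\pm n_j$ for some $j$.
\end{proof}

\head{4.2 The congruence subgroups}
The product $\theta_j=s_{j-1}s_{j+1}$ is a translation of length $2L_0$ along $n_j^\perp$. By \eqref{translation}, it and its inverse are represented by the matrices $2\pm\sqrt3\,n_j$. Let $\Gamma\subset W$ be generated by the six $\theta_j$, and set
$$R=\Z+\sqrt3\,\Lambda .$$

\begin{lemma}\label{ring}
The subgroup $\Gamma$ is normal in $W$, of index at most $4$. The group $R\simeq\Z^4$ is a ring, and it contains the matrices representing the elements of $\Gamma$.
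\end{lemma}

\begin{proof}
The element $\theta_j$ commutes with $s_j$ and is inverted by $s_{j+1}$. Every $s_i$ lies in $\Gamma s_j$ or in $\Gamma s_{j+1}$, according to its parity. So $s_i\theta_js_i\in\Gamma$, and $\Gamma$ is normal. The quotient is generated by the commuting involutions $s_0$ and $s_1$.

For $x=(t,\sqrt2\,\zeta)$ and $x'=(t',\sqrt2\,\zeta')$ in $\Lambda$, the vector
$$\sqrt3\;x\wedge x'=\bigl(2\sqrt3\,\im(\zeta\bar\zeta'),\ \sqrt2\cdot i\sqrt3\,(t\zeta'-t'\zeta)\bigr)$$
lies in $\Lambda$, because $\im\Z[\omega]=\frac{\sqrt3}2\Z$ and $i\sqrt3\in\Z[\omega]$. By \eqref{product}, we get $(\sqrt3\,x)(\sqrt3\,x')\in R$. So $R$ is a ring, and it contains $-1$ and the matrices $2\pm\sqrt3\,n_j$.
\end{proof}

Fix $k\geq1$ and define positive integers $p,q$ by $(2+\sqrt3)^k=p+q\sqrt3$. Since $e^{L_0}=2+\sqrt3$, we have
$$\cosh(kL_0)=p,\qquad\sinh(kL_0)=q\sqrt3 .$$
Let $\Pi_k$ be the set of elements of $\Gamma$ represented by a matrix in
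$$\Z+qR=\Z+q\sqrt3\,\Lambda .$$
This ring is stable under $a+x\mapsto a-x$, so $\Pi_k$ is a subgroup. It contains every element of $\Gamma$ with a matrix congruent to $1$ modulo $qR$. As $R/qR$ has $q^4$ elements, we obtain
\begin{equation}\label{index}
[W:\Pi_k]\leq4q^4 .
\end{equation}

\head{4.3 The systoles}
The subgroup $\Pi_k$ preserves the orientation and the coloured tessellation of $\HP$.

\begin{lemma}\label{systoles}
The quotient $S_k=\HP/\Pi_k$ is a closed hyperbolic surface. The curves of its two-coloured tessellation $\tau_k$ have $2k$ edges each, and they are exactly its systoles.
\end{lemma}

\begin{proof}
An element of $\Pi_k$ has a matrix $a+q\sqrt3\,x$, with $a\in\Z$, $x\in\Lambda$ and
$$a^2=1+3q^2Q(x).$$
This forces the integer $Q(x)$ to be nonnegative, so $|a|\geq1$ and the element is not elliptic. Hence $\Pi_k$ acts freely, and $S_k$ is compact by \eqref{index}.

If the element is a translation of length $\ell$, then $Q(x)\geq1$, its axis is $x^\perp$, and
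$$\sinh(\ell/2)=q\sqrt{3\,Q(x)}\geq q\sqrt3=\sinh(kL_0).$$
So $\ell\geq2kL_0$. In case of equality we have $Q(x)=1$, and the axis is a wall by Lemma \ref{walls}.

Conversely, consider a wall $x^\perp$, where $x=w(n_j)\in\Lambda$. The element $w\theta_j^kw^{-1}$ of $\Gamma$ is a translation of length $2kL_0$ along it. Its matrix is $p\pm q\sqrt3\,x$, so it belongs to $\Pi_k$. Having minimal length, it generates the stabilizer of the wall in $\Pi_k$. The wall therefore projects to a systole made of $2k$ edges.
\end{proof}

\head{4.4 Proof of Theorem \ref{main}}
We can now establish the result stated in the introduction.

\begin{Main}
For all $g$ in some infinite set $A$ of integers $\geq16$, we have
$$\codim\cP_g<32\,\frac{g}{\ln g}<\frac{38}{\sqrt{\ln\ln\ln g}}\,\frac{g}{\sqrt{\ln g}}.$$
\end{Main}

\begin{proof}
Let $g$ be the genus of $S_k$. Each tile has area $\pi$, so $\tau_k$ has $4(g-1)$ tiles and $12(g-1)$ edges. By Lemma \ref{systoles},
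$$\Card\Curv(\tau_k)=\frac{6(g-1)}{k}.$$
This number is at least $1$, so $g$ tends to infinity with $k$. Let $A$ be the set of those genera which are at least $16$.

The number of tiles is also $[W:\Pi_k]$. By \eqref{index} we have $g\leq q^4+1<(2+\sqrt3)^{4k}$, that is, $\ln g<4k\ln(2+\sqrt3)$. The surface $S_k$ is the point $\sigma(\pi/2)$ of the Sanki path of $\tau_k$. By Lemma \ref{systoles}, Corollary \ref{local} applies with $\cC=\Curv(\tau_k)$, and it gives
$$\codim\cP_g<\frac{6(g-1)}{k}<24\ln(2+\sqrt3)\,\frac{g}{\ln g}<32\,\frac g{\ln g}.$$
The second inequality of the theorem holds because $0<\ln\ln\ln g<\ln g$ for $g\geq16$.
\end{proof}

\section{Examples and remarks}

\head{5.1 Genus two}
For $k=1$ we have $q=1$, and $S_1$ is a surface of genus two with four tiles and six curves. By Theorem \ref{indep}, the six lengths are local coordinates on $\cT_2$ at $\sigma(\epsilon)$ for every $\epsilon\neq\pi/2$. At $\epsilon=\pi/2$ their differentials are dependent \cite[Theorem 36]{SS}. So the right angle must be excluded from Theorem \ref{indep}.

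\head{5.2 Smaller filling sets}
We have not tried to optimize the constant $32$. In \cite{M26} the index is estimated more carefully, and it is shown, using \cite{AII}, that for even $k$ half of the curves of $\tau_k$ already fill. Corollary \ref{local} applies to these subsets too, and it replaces the appeal to \cite{M23} made there.

\head{5.3 Other polygons}
Sections 2 and 3 hold for tessellations by $2d$-gons, for any $d\geq3$. The angle $\pi/3$ becomes $\pi/d$, and the sum in Lemma \ref{squares} becomes $d\,t^2\cosh^2r+\frac d2|z|^2\sinh^2r$.

\end{document}
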